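\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[sc]{mathpazo}
\usepackage[margin=10pt,font=small]{caption}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\lh}[1]{{\triangleleft}_{#1}}
\newcommand{\rh}[1]{{\triangleright}_{#1}}
\newcommand{\symg}{\mathfrak{S}}

\title{Sliced fighting fish and two-stack sortable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017, Fang proved that two-stack sortable permutations are in bijection with fighting fish, with several statistics preserved, by matching recursive decompositions of the two families. We give a short and self-contained proof of his theorem that uses neither decomposition. It rests on a different, direct bijection: the permutation sorted once tells how the vertical slices of the fish branch, and the two neighbors of each entry tell how the corresponding slice ends at the bottom and at the top.
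\end{abstract}

\horiz

\section{Introduction}

Fighting fish are branching surfaces made of square cells. They were introduced by Duchi, Guerrini, Rinaldi and Schaeffer \cite{ff}, who showed that there are
\[
\frac{2}{(n+1)(2n+1)}\binom{3n}{n}
\]
of them with $n+1$ lower free edges. The same numbers count two-stack sortable permutations \cite{west,zeilberger}. Fang explained this coincidence by the following theorem, whose terms are defined in Section~\ref{sec:prelim}.

\begin{thm}[Theorem~1.1 of \cite{fang}] \label{thm:main}
There is a bijection $\psi$ from two-stack sortable permutations to fighting fish with the following property. Let $\pi$ have length $n$, with $i$ ascents and $j$ descents. Let its image $\St(\pi)$ under stack sorting have $k$ left-to-right maxima, and $\ell$ entries $a$ that come before $a-1$. Then $\psi(\pi)$ has $n+1$ lower free edges, namely $i+1$ left ones and $j+1$ right ones, its fin has length $k+1$, and it has $\ell+1$ tails.
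\end{thm}

The proof in \cite{fang} develops a recursive decomposition of two-stack sortable permutations with a catalytic parameter. It matches this with the six-case wasp-waist decomposition of fighting fish, imported from \cite{ff-enum}, and then compares recurrences for the statistics.

We replace all three steps by one observation. Give weight $+1$ to the valleys of $\pi$, weight $-1$ to its peaks and weight $0$ to its other entries, and write these weights on the plane tree that encodes the stack-sortable permutation $\St(\pi)$. The only constraints on the result are that the total weight is $1$ and that \emph{every subtree has positive weight}. The vertical slices of a fish also form a plane tree, and the height of the fish changes by $-1$, $0$ or $+1$ across each slice. There, the same constraints say that the head has height $1$ and that \emph{every vertical cut has positive height}. All the statistics can be read on this common tree.

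Section~\ref{sec:perm} treats permutations and Section~\ref{sec:fish} treats fish. Both start from the definitions, and no result from the literature is assumed.

\section{Preliminaries and previous work} \label{sec:prelim}

A \tdef{word} is a finite sequence of distinct integers, and a \tdef{factor} is a run of consecutive entries in it. The empty word is $\epsilon$. Whenever we write a word as $A\,m\,B$, the entry $m$ is its maximum. The \tdef{stack-sorting operator} is given by
\[
\St(\epsilon)=\epsilon, \qquad \St(A\,m\,B)=\St(A)\,\St(B)\,m.
\]
A word $\sigma$ is \tdef{stack-sortable} if $\St(\sigma)$ is increasing. Writing $A<B$ when all entries of $A$ are smaller than all entries of $B$, we see from the definition that
\begin{equation} \label{eq:sortable}
A\,m\,B \text{ is stack-sortable} \iff A \text{ and } B \text{ are stack-sortable and } A<B.
\end{equation}
A permutation $\pi\in\symg_n$, with $n\ge1$, is \tdef{two-stack sortable} if $\St(\pi)$ is stack-sortable. An \tdef{ascent} (resp.\ \tdef{descent}) is an increasing (resp.\ decreasing) factor of length two. A \tdef{left-to-right maximum} is an entry larger than all earlier ones.

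A \tdef{type} is a pair $(\lambda,\rho)\in\{0,1\}^2$, and its \tdef{weight} is $1-\lambda-\rho$. The weight $w(X)$ of a collection $X$ of typed objects is the sum of their weights. The type of an entry $v$ in a permutation $\pi$ has $\lambda=1$ exactly when $v$ is immediately preceded by a smaller entry, and $\rho=1$ exactly when $v$ is immediately followed by a smaller entry. Thus $\pi$ has $\sum\lambda$ ascents and $\sum\rho$ descents.

All trees are rooted. The \tdef{subtree} $T_v$ of a tree or forest $T$ consists of the vertex $v$ and all its descendants. In a \tdef{plane tree} the children of each vertex are ordered, and a \tdef{plane forest} is a sequence of plane trees. Its \tdef{first branch} starts at the first root and follows first children down to a leaf. In a \tdef{binary tree}, each vertex has $\lambda\le 1$ left children and $\rho\le 1$ right children, and we call $(\lambda,\rho)$ its type. The \tdef{postorder} lists recursively the left subtree, the right subtree and then the root.

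To $\pi=A\,m\,B$ one associates the binary tree with root $m$ whose left and right subtrees are those associated to $A$ and $B$. This is the usual bijection from $\symg_n$ to the binary trees on $\{1,\dots,n\}$ that are \tdef{decreasing}, meaning that each vertex is the largest in its subtree. By definition, the postorder of this tree is $\St(\pi)$. The subtree of $v$ comes from the longest factor of $\pi$ with maximum $v$, so $v$ has the same type in the tree as in $\pi$. We also need the classical {\L}ukasiewicz code.

\begin{prop} \label{prop:luk}
A sequence of types is the list in postorder of the types of a non-empty binary tree if and only if it has weight $1$ and all its non-empty prefixes have positive weight. The tree is then unique.
\end{prop}
\begin{proof}
Read the sequence from left to right, keeping a list of trees. On reading $(\lambda,\rho)$, remove the last $\lambda+\rho$ trees, attach them in order to a new root on the sides prescribed by the type, and append the result to the list. This procedure rebuilds any binary tree from its types in postorder. The length of the list is the weight of the prefix read so far. Hence a step can be performed exactly when the new prefix has positive weight, and a single tree remains at the end exactly when the total weight is $1$.
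\end{proof}

A \tdef{cell} is a square standing on one of its corners, so that it has upper left, lower left, upper right and lower right edges. An \tdef{assembly} is a finite set of cells in which some disjoint pairs of edges are glued, always upper right to lower left or lower right to upper left. Assemblies are taken up to isomorphism and need not fit in the plane. An edge that is not glued is \tdef{free}. A \tdef{fighting fish} is an assembly that can be grown from one cell, the \tdef{head}, by repeatedly adding a new cell $d$ according to one of these rules:
\begin{itemize}
\item[(a)] glue $d$ to a free upper right edge;
\item[(b)] glue $d$ to a free lower right edge;
\item[(c)] given cells $b$ and $c$ glued respectively to the upper right and lower right edges of a cell $a$, glue $d$ to both the lower right edge of $b$ and the upper right edge of $c$, provided that these two edges are free.
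\end{itemize}
The \tdef{nose} is the left corner of the head. A \tdef{tail} is the right corner of a cell whose two right edges are free. The \tdef{fin} is the path of free edges that runs counter-clockwise from the nose to the first tail, and its length is its number of edges.

Several of our tools come from earlier work. The study of $\St$ through decreasing binary trees follows Bousquet-M\'elou \cite{bm}. Defant described the decreasing trees with a given postorder by hook configurations \cite{defant-post}, and recently by matchings \cite{defant-log}, using the list procedure above. Proposition~\ref{prop:fiber} is a variant of these descriptions in terms of linear inequalities. Proposition~\ref{prop:forest} is a standard Catalan correspondence, going back to Knuth \cite{knuth}. The idea of cutting a fish into vertical slices is due to Duchi, Guerrini, Rinaldi and Schaeffer \cite{ff}, who used it to compute generating functions. Propositions~\ref{prop:slices} and~\ref{prop:fish} are a form of their decomposition, which we prove anew.

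The closest work is that of Cioni, Ferrari and Henriet \cite{cfh}. They had the idea of going directly from two-stack sortable permutations to fish through labeled trees, which they call labeled sorting trees. Their construction is, up to symmetry, a non-recursive version of Fang's map, while ours gives another map (see Section~\ref{sec:discussion}). Direct bijections are also known from fighting fish to non-separable planar maps \cite{dh} and to left ternary trees \cite{efp}. Our contribution is the observation that the preimages under $\St$ and the vertical slices obey the same inequalities, and the resulting proof.

\section{An encoding of two-stack sortable permutations} \label{sec:perm}

An \tdef{admissible tree} is a plane tree $T$ with a type assigned to each vertex, such that
\[
w(T)=1 \qquad\text{and}\qquad w(T_v)\ge 1 \quad\text{for every vertex } v.
\]
Here the types are mere labels, and do not record numbers of children.

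For an entry $v$ of a word $\sigma$, the \tdef{block} $I_v$ is the longest factor of $\sigma$ that ends at $v$ and has maximum $v$. The entry just before $I_v$, if there is one, exceeds $v$. Therefore $u\in I_v$ implies $I_u\subseteq I_v$. The next proposition is the key step.

\begin{prop} \label{prop:fiber}
Let $\sigma\in\symg_n$. Recording the type in $\pi$ of each entry is a bijection from the permutations $\pi$ with $\St(\pi)=\sigma$ to the assignments of types to the entries of $\sigma$ such that $w(\sigma)=1$ and $w(I_v)\ge1$ for all $v$.
\end{prop}
\begin{proof}
We identify these permutations with the decreasing binary trees of postorder $\sigma$. In any binary tree $D$ of postorder $\sigma$, the subtree $D_v$ occupies a factor of $\sigma$ that ends at $v$. So $D$ is decreasing if and only if $D_v\subseteq I_v$ for all $v$.

Suppose that $D$ is decreasing. For $u\in I_v$ we have $D_u\subseteq I_u\subseteq I_v$, so $I_v$ is a non-empty disjoint union of subtrees of $D$. Every subtree of $D$ has weight $1$ by Proposition~\ref{prop:luk}. Hence $w(I_v)\ge1$ and $w(\sigma)=1$.

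Conversely, take an assignment as in the statement. Every non-empty prefix of $\sigma$ is a concatenation of blocks, found by repeatedly removing the block of the last entry, so it has positive weight. By Proposition~\ref{prop:luk}, exactly one binary tree $D$ has postorder $\sigma$ and the given types. The same proposition, applied to $D_v$, shows that every proper suffix of the factor $D_v$ has weight at most $0$. Thus $I_v$ is not a proper suffix of $D_v$. As both factors end at $v$, we get $D_v\subseteq I_v$, so $D$ is decreasing.
\end{proof}

We now arrange the blocks in a plane forest $F(\sigma)$. Let $F(\epsilon)$ be empty. The first tree of $F(A\,m\,B)$ has root $m$, with the trees of $F(A)$ attached to it in order, and the remaining trees are those of $F(B)$. The \tdef{shape} of $F(\sigma)$ is this forest with the entries erased.

\begin{prop} \label{prop:forest}
Let $X$ be an interval of $n$ integers. Every plane forest with $n$ vertices is the shape of $F(\sigma)$ for exactly one stack-sortable arrangement $\sigma$ of $X$. Moreover:
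\begin{itemize}
\item[(i)] the subtree of $v$ in $F(\sigma)$ consists of the entries of $I_v$;
\item[(ii)] the first branch of $F(\sigma)$ consists of the left-to-right maxima of $\sigma$;
\item[(iii)] if $\sigma\ne\epsilon$, then $F(\sigma)$ has $\ell(\sigma)+1$ leaves, where $\ell(\sigma)$ counts the entries $a$ that come before $a-1$ in $\sigma$.
\end{itemize}
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We look for $\sigma=A\,m\,B$. The forest prescribes the shapes of $F(A)$ and $F(B)$, hence the lengths of $A$ and $B$. By \eqref{eq:sortable}, the word $\sigma$ is stack-sortable exactly when $A$ and $B$ are stack-sortable arrangements of the lower and upper parts of $X\setminus\{m\}$. By induction there is exactly one choice for each.

The block of $m$ is $A\,m$, and the other blocks are those of $A$ and of $B$, which gives (i). The left-to-right maxima are $m$ and those of $A$, which gives (ii). The first tree has $\ell(A)+1$ leaves, even if $A=\epsilon$. If $B=\epsilon$, there is no other tree and $\ell(\sigma)=\ell(A)$. Otherwise the other trees have $\ell(B)+1$ leaves, and $\ell(\sigma)=\ell(A)+\ell(B)+1$ because $A<B$ and $m-1$ lies in $B$. This gives (iii).
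\end{proof}

For a two-stack sortable permutation $\pi$, the word $\St(\pi)$ ends with its maximum, so $F(\St(\pi))$ is a single tree. Let $T(\pi)$ be this tree, with each entry replaced by its type in $\pi$. An example is given on the right of Figure~\ref{fig:example}.

\begin{prop} \label{prop:perm}
The map $\pi\mapsto T(\pi)$ is a bijection from two-stack sortable permutations of length $n$ to admissible trees with $n$ vertices.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:forest}, each plane tree with $n$ vertices comes from a unique stack-sortable $\sigma\in\symg_n$, and its subtrees are the blocks of $\sigma$. By Proposition~\ref{prop:fiber}, the assignments of types that make it admissible correspond bijectively to the permutations $\pi$ with $\St(\pi)=\sigma$.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.5]
\foreach \x/\y in {1/0,2/1,2/-1,3/0,3/-2,4/1}{
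  \draw (\x-1,\y)--(\x,\y+1)--(\x+1,\y)--(\x,\y-1)--cycle;
  \draw[dashed] (\x,\y-1)--(\x,\y+1);
}
\draw[line width=2pt] (0,0)--(3,-3)--(4,-2);
\begin{scope}[xshift=7cm]
\foreach \x/\y in {1/0,2/1,2/-1,3/0,3/-2,4/1}{
  \draw (2*\x-2,\y)--(2*\x-1,\y+1)--(2*\x-1,\y-1)--cycle;
  \draw[fill=gray!35] (2*\x,\y+1)--(2*\x+1,\y)--(2*\x,\y-1)--cycle;
  \draw[dotted,thick] (2*\x-1,\y)--(2*\x,\y);
}
\node at (2.5,2.7) {$5$};
\node at (4.5,2.7) {$4$};
\node at (6.5,2.7) {$2$};
\node at (8.5,2.7) {$1$};
\node at (7.6,-2) {$3$};
\end{scope}
\begin{scope}[xshift=19cm,vx/.style={circle,draw,inner sep=1.5pt}]
\node[vx] (v5) at (0,0) {$5$};
\node[vx] (v4) at (2.6,0) {$4$};
\node[vx] (v3) at (5.2,-1.5) {$3$};
\node[vx] (v2) at (5.2,1.2) {$2$};
\node[vx] (v1) at (7.8,1.2) {$1$};
\draw (v5)--(v4) (v4)--(v3) (v4)--(v2) (v2)--(v1);
\node at (0,1.1) {\footnotesize $(1,1)$};
\node at (2.5,1.1) {\footnotesize $(1,0)$};
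\node at (5.2,-2.6) {\footnotesize $(0,0)$};
\node at (5.2,2.3) {\footnotesize $(0,1)$};
\node at (7.8,2.3) {\footnotesize $(0,0)$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The fish $\psi(\pi)$ with its fin in bold, its slices, and the tree $T(\pi)$, for $\pi=35214$ and $\St(\pi)=31245$. Children are ordered from bottom to top.}
\label{fig:example}
\end{figure}

\section{Bijection with fighting fish} \label{sec:fish}

Cut each cell $c$ of an assembly along its vertical diagonal into a left half $\lh{c}$ and a right half $\rh{c}$. Each half carries one lower and one upper edge of $c$. A \tdef{slice} is a sequence of halves, written from bottom to top, in which the upper edge of each half is glued to the lower edge of the next, while the bottom and top edges are free (see Figure~\ref{fig:example}).

For a slice $v$, let $L(v)$ (resp.\ $R(v)$) list from bottom to top the cells whose left (resp.\ right) half lies in $v$. The type $(\lambda,\rho)$ of $v$ has $\lambda=1$ exactly when its bottom half is a left half, and $\rho=1$ exactly when its top half is a left half. Left and right halves alternate in a slice, so
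\begin{equation} \label{eq:height}
|R(v)|-|L(v)|=1-\lambda-\rho=w(v).
\end{equation}

We call an assembly \tdef{tree-like} if it consists of one slice made of a single left half $\lh{h}$, and of other slices that form the vertices of a plane tree in which
\begin{equation} \label{eq:treelike}
R(\text{root})=(h), \qquad R(v)\ne\epsilon, \qquad L(v)=R(v_1)\cdots R(v_r)
\end{equation}
for every vertex $v$, where $v_1,\dots,v_r$ are the children of $v$ in order. The assembly determines this tree: $h$ is the only cell with two free left edges, and \eqref{eq:treelike} then identifies the root and the ordered children of each vertex. The leaves are the slices with $L(v)=\epsilon$, that is, those made of a single right half.

\begin{prop} \label{prop:slices}
Replacing each slice of the tree by its type is a bijection from tree-like assemblies to admissible trees.
\end{prop}
\begin{proof}
Let $T$ be the tree of a tree-like assembly. By \eqref{eq:height} and \eqref{eq:treelike}, we have $|R(v)|=w(v)+\sum_s|R(v_s)|$. Hence $|R(v)|=w(T_v)$ for all $v$, and $T$ is admissible.

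Conversely, let $T$ be admissible. The slice of a vertex $v$ of type $(\lambda,\rho)$ is forced. It has $w(T_v)\ge1$ right halves, one left half between any two consecutive ones, $\lambda$ left halves at the bottom and $\rho$ at the top. It thus has $w(T_v)-w(v)=\sum_s w(T_{v_s})$ left halves, as many as its children have right halves. There is exactly one way to pair these into cells in accordance with \eqref{eq:treelike}. The single right half of the root is completed by the extra slice $\lh{h}$.
\end{proof}

\begin{prop} \label{prop:fish}
An assembly is a fighting fish if and only if it is tree-like, and $h$ is then its head.
\end{prop}
\begin{proof}
The head alone is tree-like. We check that adding a cell $d$ preserves \eqref{eq:treelike}. In all cases, $\rh{d}$ is a new slice by itself. Under rule (a) (resp.\ (b)), the half $\lh{d}$ is added at the top (resp.\ bottom) of some slice $v$ of the tree, and we make $\rh{d}$ the last (resp.\ first) child of $v$.

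Under rule (c), some slice $p$ contains the factor $\lh{c}\,\rh{a}\,\lh{b}$, so $c$ and $b$ are consecutive in $L(p)$. The upper edge of $\rh{c}$ and the lower edge of $\rh{b}$ are free. By \eqref{eq:treelike}, $\rh{c}$ is therefore at the top of a child $u$ of $p$, and $\rh{b}$ is at the bottom of the next child $u'$. The new cell merges these two slices into
\begin{equation} \label{eq:merge}
v=u\,\lh{d}\,u', \qquad\text{with}\quad R(v)=R(u)\,R(u'), \quad L(v)=L(u)\,d\,L(u').
\end{equation}
We replace $u$ and $u'$ by $v$. Its children are those of $u$, then $\rh{d}$, then those of $u'$. Condition \eqref{eq:treelike} still holds. Hence every fighting fish is tree-like.

For the converse we use induction on the number of cells. Take a tree-like assembly with at least two cells, and a leaf $\rh{d}$ of its tree. This leaf is not the root, since otherwise $h$ would be the only cell. So $\lh{d}$ lies in its parent $v$. It suffices to show that deleting $d$ leaves a tree-like assembly, and that one of the three rules puts $d$ back.

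Suppose first that $\lh{d}$ is at the top or at the bottom of $v$. It is not at both, because $R(v)\ne\epsilon$. Deleting $d$ then preserves \eqref{eq:treelike}, and rule (a) or (b) puts it back.

Otherwise $v=u\,\lh{d}\,u'$, where $u$ ends with some $\rh{c}$ and $u'$ starts with some $\rh{b}$. Since $|R(v)|\ge2$, the slice $v$ is not the root, so it has a parent $p$. The cells $c$ and $b$ are consecutive in $R(v)$, hence in $L(p)$. Thus $p$ contains a factor $\lh{c}\,\rh{a}\,\lh{b}$ for some cell $a\neq d$, and rule (c) puts $d$ back after its deletion. In the tree, we replace $v$ by the consecutive siblings $u$ and $u'$. We give $u$ the children of $v$ before $\rh{d}$, and $u'$ those after it. By \eqref{eq:merge}, condition \eqref{eq:treelike} still holds.
\end{proof}

We define $\psi(\pi)$ to be the fighting fish whose tree of slices is $T(\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
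The map $\psi$ is a bijection by Propositions~\ref{prop:perm}, \ref{prop:slices} and~\ref{prop:fish}. It remains to read the statistics.

The lower free edges of $\psi(\pi)$ are the bottom edges of its $n+1$ slices. The left ones belong to $\lh{h}$ and to the $i$ vertices with $\lambda=1$. So $i+1$ of them are left, and the other $n-i=j+1$ are right.

Tails correspond to slices made of a single right half, that is, to leaves. There are $\ell+1$ of them by Proposition~\ref{prop:forest}(iii).

The fin starts with the lower left edge of $h$, which ends at the bottom corner of $h$. The bottom edge of a slice $v$ of the tree starts at the bottom corner of the first cell of $R(v)$. If $v$ is a leaf, this edge ends at a tail. If not, it ends at the bottom corner of the first cell of $L(v)$. This point is not a tail, and by \eqref{eq:treelike} it is where the bottom edge of the first child of $v$ starts. After its first edge, the fin therefore consists of the bottom edges of the slices on the first branch. Its length is $k+1$ by Proposition~\ref{prop:forest}(ii).
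\end{proof}

\section{Discussion} \label{sec:discussion}

The map $\psi$ differs from the bijection of \cite{fang}, even up to reflection of the fish. It sends $132$ to the $2\times2$ square, whereas Fang's bijection sends $132$ to a fish with three cells.

Other features of a fish are also visible through $\psi$. Since $|R(v)|=w(I_v)$, the number of cells of $\psi(\pi)$ is the sum of the weights of the blocks of $\St(\pi)$. Reflecting a fish in the horizontal axis reverses the order of the children of each vertex and swaps $\lambda$ with $\rho$. By Proposition~\ref{prop:perm}, this gives an explicit involution on two-stack sortable permutations that exchanges ascents with descents and preserves $\ell$. Fang asked how the reflection acts on permutations, and this answers the question for $\psi$. It would be interesting to describe the map on two-stack sortable permutations obtained by composing his bijection with $\psi^{-1}$, which preserves all the statistics of Theorem~\ref{thm:main}.

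\end{document}
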